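\documentstyle[preprint,aps,prd]{revtex}

\begin{document}

\title{Exact Threshold for the Collapse of a Confined Rotating Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A necessary and sufficient condition for collapse is proved for an attractive
3D Bose gas with a small number of atoms and any energy below the barrier that
protects the metastable state. The trap need not be harmonic or symmetric, and
it may rotate at any speed up to the critical one. States on the inner side of
the barrier live forever. All the others collapse, in a time that does not
depend on the size of the cloud. The proof uses a bounded virial weight, due to
Yang, as a displacement field, so that the errors of localization do not shift
the threshold. For an arbitrary number of atoms $N$, an energy below
$-C\omega^2N^3$ is shown to be sufficient for collapse. In a static axially
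symmetric trap the conditions apply to $E-\omega_\perp|L_z|$, and the
coefficient of the angular momentum is the best possible.
\end{abstract}

\narrowtext
A condensate of attracting atoms can be held in a trap only as a metastable
object. Such condensates have been prepared \cite{Br} and their implosion has
been observed \cite{Do}. In a frame that turns with the trap at angular
velocity ${\bf\Omega}$, they obey the Gross-Pitaevskii equation
\begin{eqnarray}
i\frac{\partial\psi}{\partial t}=\left(\frac12{\bf\Pi}^2+U({\bf x})
-|\psi|^2\right)\psi ,\qquad {\bf\Pi}=-i\nabla-{\bf\Omega}\times{\bf x}.
\label{gp}
\end{eqnarray}
We set $\hbar=m=1$ and absorb the scattering length $a<0$ into $\psi$. Thus
$N=\int|\psi|^2$ is $4\pi|a|$ times the number of atoms, and the energy and
angular momentum carry the same factor. The function $U$ is the trap potential
minus the centrifugal term $|{\bf\Omega}\times{\bf x}|^2/2$. We assume only
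that it is smooth, that its derivatives of order two and higher are bounded,
and that for some $\omega>0$
\begin{eqnarray}
\inf U=0,\qquad \|\nabla^2U\|\leq\omega^2,\qquad |{\bf\Omega}|\leq\omega ,
\label{hyp}
\end{eqnarray}
where $\nabla^2U$ is the Hessian matrix. This includes every harmonic trap
rotating about a principal axis no faster than its lower transverse frequency.
It also includes static Gaussian traps, optical lattices, and a uniform
magnetic field ($U=0$).

For a static harmonic trap, Pitaevskii \cite{P} deduced from the virial theorem
\cite{VPT} that the cloud collapses if its energy is negative or, outside the
metastable well, smaller than a certain positive value $E^*$. He left open the
fate of states outside the well with larger energy. His conditions have since
been refined \cite{BAK,Zh,Oh}. In a static harmonic trap with small $N$ one can
reach the top of the barrier by studying dilations, along the lines of
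\cite{BJ,So}.

These methods follow the mean square radius of the cloud. They fail when the
virial of the trap force, or of the Coriolis force, is large and has the wrong
sign. For a rotating anisotropic trap, Antonelli, Marahrens and Sparber
\cite{AMS} proved collapse at negative energy when
$\Omega^2\leq\frac59\omega_{\min}^2$. The criteria of \cite{KL,Di,AH} involve
the energy without its rotation term, which can be arbitrarily large for states
under the barrier of Eq.~(\ref{gp}) \cite{note}. For $U=\Omega=0$, Yang
\cite{Y} recently replaced the radius by a bounded weight adapted to the
density, and removed the assumption of finite variance from the sharp criterion
of \cite{KRRT,HR} (see also \cite{LY}). His estimate loses a small fraction of
the kinetic energy, and in a trap it also loses the force terms. By itself it
therefore stops short of the barrier.

In this paper we reach the barrier exactly, for all traps (\ref{hyp}) and small
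$N$. The new step is to deform the cloud along Yang's weight. The derivative of
the energy under this deformation equals the localized virial with all its
error terms included. Its sign can then be found by comparison with the height
of the barrier, as Berestycki and Cazenave did for dilations \cite{BC}.

Put $\rho=|\psi|^2$. Equation (\ref{gp}) conserves $N$ and the energy
$E=K+V-W$, where
\begin{eqnarray}
K=\frac12\int|{\bf\Pi}\psi|^2,\qquad V=\int U\rho,\qquad
W=\frac12\int\rho^2 .
\end{eqnarray}
A {\it state} is an element of the space $\Sigma$ of functions with $\psi$,
$\nabla\psi$ and $|{\bf x}|\psi$ in $L^2$. We use the standard local theory
\cite{AMS,Ca}. Each state generates a unique maximal solution, continuous in
$\Sigma$, which depends continuously on the data on compact time intervals.
Schwartz data remain Schwartz. A solution can end at a finite time only if its
$\Sigma$ norm diverges. Since
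$|d\|{\bf x}\psi\|_2/dt|\leq\sqrt{2K}$, this requires $K$ to be unbounded, and
we call it {\it collapse}.

The sharp Gagliardo-Nirenberg inequality \cite{We} and the diamagnetic
inequality $|\nabla|\psi||\leq|{\bf\Pi}\psi|$ give
\begin{eqnarray}
W\leq\beta N^{1/2}K^{3/2}=\frac23K_*^{-1/2}K^{3/2},\qquad
K_*=\frac{4}{9\beta^2N},
\label{gn}
\end{eqnarray}
with $\beta\approx0.0575$. Among the states with a given $N$, let $A_0$ be the
set where $K+V\leq K_*/4$ and $A_1$ the set where $E\leq0$. The height of the
barrier is
\begin{eqnarray}
E_s=\inf\ \max E ,
\label{es}
\end{eqnarray}
where the maximum is taken along a continuous path from $A_0$ to $A_1$, and the
infimum is over all such paths. Let ${\cal C}$ consist of the states that can
be joined to $A_1$ by a path on which $E<E_s$. Let ${\cal W}$, the well,
consist of all other states with $E<E_s$. Both sets are unions of path
components of an open set. They are therefore open, and invariant under
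Eq.~(\ref{gp}). Below, $c$ and $C$ denote positive universal constants.

(I) {\it Let $\omega N^2\leq c$. Then
$K_*/3\leq E_s\leq(K_*/3)(1+C\omega^2N^4)$. A solution starting in ${\cal W}$
exists for all times. A solution starting in ${\cal C}$ collapses in both time
directions, and its total lifetime satisfies
\begin{eqnarray}
T\leq CN^2\max\left\{1,\sqrt{K_*/(E_s-E)}\right\}.
\label{life}
\end{eqnarray}
A state with $E<E_s$ lies in ${\cal W}$ if $K\leq K_*/2$, and in ${\cal C}$ if
$K\geq2K_*$. When $E<K_*/3$, it lies in ${\cal C}$ if and only if $K>K_*$. If
$U$ grows quadratically at infinity, there is a stationary state of energy
$E_s$ that is a limit of states of ${\cal C}$ and also of states of
${\cal W}$.}

(II) {\it For any $N$, every state with $E<-C\omega^2N^3$ collapses in both
time directions, and $T\leq CN^{3/2}|E|^{-1/2}$.}

We begin with the local conservation laws, for Schwartz solutions. The current
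${\bf j}={\rm Re}\,(\bar\psi{\bf\Pi}\psi)$ satisfies
$\partial_t\rho+{\rm div}\,{\bf j}=0$ and
\begin{eqnarray}
\partial_tj_k+\sum_l\partial_l\,{\rm Re}\,(\overline{\Pi_k\psi}\,\Pi_l\psi)
-\partial_k\left(\frac{\Delta\rho}{4}+\frac{\rho^2}{2}\right)
=2({\bf j}\times{\bf\Omega})_k-\rho\,\partial_kU .
\end{eqnarray}
Take a vector field ${\bf X}$ whose $k$th component depends on $x_k$ only, and
put $\theta_k=dX_k/dx_k$. Integration by parts gives
$\int{\bf X}\cdot\partial_t{\bf j}=G$, where
\begin{eqnarray}
G&=&\sum_k\int\left(\theta_k|\Pi_k\psi|^2-\frac12\theta_k\rho^2
+\frac14\theta_k'\,\partial_k\rho\right)\nonumber\\
&&+\int\left[2\,{\bf j}\cdot({\bf\Omega}\times{\bf X})
-\rho\,{\bf X}\cdot\nabla U\right].
\label{G}
\end{eqnarray}
The usual virial theorem is the case ${\bf X}={\bf x}$.

We need the following result, which is in essence that of \cite{Y}. For each
$0<\eta<1$ there is a rule assigning a field ${\bf X}$ to each Schwartz state,
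with Lipschitz slopes $0\leq\theta_k\leq1$, such that
\begin{eqnarray}
|{\bf X}|\leq D\equiv\frac{N}{\eta}e^{1/\eta},\qquad
\int(1-\theta_k)\rho^2\leq C\eta K,\qquad
\int\theta_k'^2\rho\leq C\eta^2K .
\label{X}
\end{eqnarray}
Moreover, along a solution $J(t)=\int{\bf X}\cdot{\bf j}$ is locally Lipschitz,
and
\begin{eqnarray}
\frac{dJ}{dt}\leq G\quad{\rm a.e.},\qquad J^2\leq2D^2NK .
\label{J}
\end{eqnarray}
The last bound in (\ref{X}) is implicit in \cite{Y}, and our equation is
different, so we go through Yang's construction.

Fix $k$ and let $m(\xi)$ be the integral of $\rho$ over the plane $x_k=\xi$.
Put $F(\xi)=\int_{-\infty}^\xi m-N/2$ and $u=\sqrt m$. The Cauchy-Schwarz
inequality on each plane gives $\int u'^2d\xi\leq2K$. For $h>0$ let $\varphi$
be a primitive of $\xi-F/h$, let $\varphi_c$ be its convex envelope, and put
$w=\varphi-\varphi_c\geq0$. Define
\begin{eqnarray}
X^h=\xi-\varphi_c'=F/h+w' .
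\end{eqnarray}
By Taylor's formula, the tangent to $\varphi$ at $\xi$ lies below $\varphi$, so
that $w(\xi)=0$, exactly when
\begin{eqnarray}
M(\xi)\equiv\sup_{r\in{\bf R}}\ 2\int_0^1(1-\sigma)\,m(\xi+\sigma r)\,d\sigma
\leq h .
\label{M}
\end{eqnarray}
The function $M\geq m$ is positive, Lipschitz, and tends to zero at infinity.
Hence $w$ has compact support. The slope of $X^h$ is $1$ where $M>h$, and $m/h$
almost everywhere else. In particular $X^h$ is nondecreasing and
$|X^h|\leq N/2h$. For any $Y\in F/h+L^2$ with $Y'\leq1$,
\[
\int(X^h-F/h)(Y-X^h)\,d\xi=\int w\,(1-Y')\,d\xi\geq0 .
\]
So $X^h$ is the $L^2$ projection of $F/h$ onto the convex set of such $Y$.

Put $h_0=\eta e^{-1/\eta}$ and $X_k=\eta\int_{h_0}^{\eta}X^h\,dh/h$. This is an
average, so $|{\bf X}|\leq D$ and $0\leq\theta_k\leq1$. With
$\mu=\min\{\eta,\max\{M,h_0\}\}$ we find
\begin{eqnarray}
\theta_k=\eta\left[\ln\frac{\mu}{h_0}+\frac m\mu-\frac m\eta\right],\qquad
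|\theta_k'|\leq\eta\,\frac{|M'|+|m'|}{M}.
\label{theta}
\end{eqnarray}
Thus $\theta_k=1$ on the planes with $m\geq\eta$. On the other planes we apply
the 2D inequality $\int\rho^2\leq Cm\int|\nabla|\psi||^2$ and obtain the second
bound in (\ref{X}).

For the third bound, note that $M'=m'$ almost everywhere on the set $M=m$.
Where $M>m$, the supremum (\ref{M}) is attained at some $r\neq0$.
Differentiating with $\xi+r$ held fixed gives $M'=2(M-m)/r$. Since $\sqrt M$ is
at most the maximum of $u$ between $\xi$ and $\xi+r$,
\[
|M'|\leq4\sqrt M\,\frac{\sqrt M-u}{|r|}\leq4\sqrt M\,{\cal M}u' ,
\]
where ${\cal M}$ is the uncentered Hardy-Littlewood maximal operator. It follows
that $|\theta_k'|\sqrt m\leq6\eta\,{\cal M}u'$ almost everywhere. As ${\cal M}$
is bounded on $L^2$, this proves (\ref{X}).

Finally, $\partial_tF=-p$, where $p$ is the integral of $j_k$ over the plane,
and the convex set above does not depend on $t$. A projection is monotone and
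nonexpansive. Over a time step $\Delta t>0$ we therefore have
$\int\Delta X^h\Delta F\geq0$ and $\|\Delta X^h\|_2=O(\Delta t)$. Since
$\Delta F=-p\,\Delta t+O(\Delta t^2)$ in $L^2$, it follows that
$\int p\,\Delta X_k\leq O(\Delta t^2)$. The time dependence of ${\bf X}$ can
thus only decrease $J$, which gives the first inequality in (\ref{J}). The
second is the Cauchy-Schwarz inequality.

We come to the deformation. Fix a Schwartz state and its field ${\bf X}$. For
$-1/2\leq s\leq2$ the numbers $d_k=1+s\theta_k$ lie in $[1/2,3]$, so the map
${\bf x}\to{\bf x}+s{\bf X}$ is a diffeomorphism. Define $\psi_s$ by
\begin{eqnarray}
\psi_s({\bf x}+s{\bf X})=(d_1d_2d_3)^{-1/2}
e^{is({\bf\Omega}\times{\bf x})\cdot{\bf X}}\,\psi({\bf x}) .
\label{def}
\end{eqnarray}
The density moves as in McCann's displacement interpolation \cite{Mc}, and the
phase compensates for the change of the vector potential. The $\psi_s$ form a
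continuous path in $\Sigma$ with constant $N$. Changing variables, we find
\begin{eqnarray}
K(\psi_s)&=&\frac12\sum_k\int d_k^{-2}|\Pi_k\psi+b_k\psi|^2,\qquad
b_k=\frac{is\theta_k'}{2d_k}-s(1+d_k)({\bf\Omega}\times{\bf X})_k ,\nonumber\\
W(\psi_s)&=&\frac12\int\frac{\rho^2}{d_1d_2d_3},\qquad
V(\psi_s)=\int U({\bf x}+s{\bf X})\rho .
\label{exact}
\end{eqnarray}
Put $e(s)=E(\psi_s)$. Using
${\rm Re}\,(i\overline{\Pi_k\psi}\,\psi)=-\partial_k\rho/2$ and comparing with
(\ref{G}), we obtain the exact identity
\begin{eqnarray}
G=-e'(0).
\label{id}
\end{eqnarray}

Let ${\cal E}=\eta(K+V)+\omega^2D^2N/\eta$. We claim that
\begin{eqnarray}
K(\psi_s)&=&\frac12\sum_k\int d_k^{-2}|\Pi_k\psi|^2+O({\cal E}),\nonumber\\
W(\psi_s)&=&(1+s)^{-3}W+O({\cal E}),\qquad V(\psi_s)=V+O({\cal E}).
\label{app}
\end{eqnarray}
Here the remainders are bounded together with two derivatives in $s$, and the
constants do not depend on $\eta$. Indeed, by (\ref{X}), $b_k\psi$ and its first
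two $s$ derivatives have $L^2$ norms at most $C(\eta\sqrt K+\omega D\sqrt N)$.
The difference $(d_1d_2d_3)^{-1}-(1+s)^{-3}$ and its first two derivatives are
at most $C\sum_k(1-\theta_k)$. For the potential, (\ref{hyp}) implies
$|\nabla U|^2\leq2\omega^2U$, so the first two derivatives of $V(\psi_s)$ are
at most $C(\omega D\sqrt{NV}+\omega^2D^2N)$. The inequality
$\omega D\sqrt{N(K+V)}\leq{\cal E}$ completes the proof of (\ref{app}).

Statement (II) follows at once. From (\ref{id}), (\ref{app}) and
$\theta_k\leq1$,
\begin{eqnarray}
G\leq2K-3W+C{\cal E}=3E-K-3V+C{\cal E}.
\end{eqnarray}
Fix $\eta$ so that $C\eta\leq1/2$. Then $D$ is a universal multiple of $N$, and
$G\leq3E-K/2+C_1\omega^2N^3$. If $E<-C_1\omega^2N^3$, Eq.~(\ref{J}) gives
\[
\frac{dJ}{dt}\leq-2|E|-\frac{J^2}{4D^2N}.
\]
An inequality $J'\leq-A-BJ^2$ with $A,B>0$ cannot hold on an interval longer
than $\pi/\sqrt{AB}$. This proves (II) for Schwartz data. If a general solution
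lived longer than the bound, so would its Schwartz approximations, by continuous
dependence. Hence (II) holds for all states.

For (I) we introduce dimensionless variables. The substitution
$\psi\to\lambda\psi(\lambda{\bf x},\lambda^2t)$ with $\lambda=1/K_*$ makes
$K_*=1$ and $N=4/9\beta^2$. It replaces $\omega$ by a universal multiple of
$\omega N^2$, and the unit of time is a universal multiple of $N^2$. We choose a
small universal $\delta$, put $\eta=\delta^2$, and take the new $\omega$ so small
that $\omega^2D^2N\leq\eta^2$. For $K\geq1/2$ we then have
${\cal E}\leq3\delta^2(K+V)$. By (\ref{gn}),
\begin{eqnarray}
E\geq V+f(K),\qquad f(K)=K-\frac23K^{3/2},\qquad \max f=f(1)=\frac13 .
\label{f}
\end{eqnarray}

On $A_1$ we have $K\geq9/4$. Every path in (\ref{es}) therefore crosses $K=1$,
and $E_s\geq1/3$. In particular $A_0\subset{\cal W}$. For the upper bound let $Q$
be the positive, exponentially decaying optimizer of the Gagliardo-Nirenberg
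inequality, scaled to have the given $N$ and $\frac12\int|\nabla Q|^2=1$. Choose
${\bf x}_0$ with $U({\bf x}_0)\leq\omega^2$. The states
\[
\tau^{3/2}Q(\tau({\bf x}-{\bf x}_0))\,
e^{i({\bf\Omega}\times{\bf x}_0)\cdot{\bf x}},\qquad 1/3\leq\tau\leq2,
\]
have $K+V=\tau^2+O(\omega^2)$ and $W=2\tau^3/3$, and they join $A_0$ to $A_1$.
Thus $E_s\leq1/3+C\omega^2$, which we may assume to be at most $1/3+\delta^2$.

Consider first a Schwartz state with $E<E_s$ and $K\geq1+\delta/2$. Then
\[
2K-3W=3E-K-3V\leq-\frac{\delta}{4}(K+V).
\]
For $-1/2\leq s\leq0$ put $\tau=1/(1+s)\geq1$. Since $\theta_k\leq1$ and
$d_k\geq1+s$, Eq.~(\ref{app}) gives
\begin{eqnarray}
-e'(s)\leq\tau^3(2K-3\tau W)+C{\cal E}\leq-\frac{\delta}{8}(K+V).
\label{far}
\end{eqnarray}
So the energy falls as $s$ goes from $0$ to $-1/2$. At the end of this path
\[
e(-1/2)\leq V+4K-8W+C{\cal E}=8E-4K-7V+C{\cal E}<0 .
\]
The state therefore belongs to ${\cal C}$, and $G\leq-\delta K/8$.

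We now treat the delicate case, a Schwartz state with $|K-1|\leq\delta$ and
$E\leq E_s$. Here $f(K)\geq1/3-\delta^2$, so
\begin{eqnarray}
V+\left(\frac23K^{3/2}-W\right)=E-f(K)\leq2\delta^2 .
\label{near}
\end{eqnarray}
Both terms on the left are nonnegative, and ${\cal E}=O(\delta^2)$. We must show
that little kinetic energy lies where the weight differs from a dilation. Put
\[
Z=\frac12\sum_k\int(1-\theta_k)|\Pi_k\psi|^2 .
\]
By convexity $(1-\theta/2)^{-2}\leq1+3\theta$ on $[0,1]$. Hence (\ref{app}) and
(\ref{near}) give
\[
K(\psi_{-1/2})\leq4K-3Z+O(\delta^2),\qquad
W(\psi_{-1/2})=\frac23(4K)^{3/2}+O(\delta^2).
\]
But $\psi_{-1/2}$ also obeys (\ref{gn}). This forces $Z=O(\delta^2)$.

The difference $d_k^{-2}-(1+s)^{-2}$ and its first two derivatives are
$O(1-\theta_k)$. Therefore $K(\psi_s)=K(1+s)^{-2}+O(\delta^2)$, and
\begin{eqnarray}
e(s)=\frac{K}{(1+s)^2}-\frac{W}{(1+s)^3}+O(\delta^2)=q(s)+O(\delta)
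\label{model}
\end{eqnarray}
in $C^2[-1/2,2]$, where $q(s)=(1+s)^{-2}-\frac23(1+s)^{-3}$. We have
$q'(s)=-2s(1+s)^{-4}$ and $q''(0)=-2$. It follows that $e$ has a single critical
point $s_0=O(\delta)$. This point is a maximum, and $e''\leq-1$ between $0$ and
$s_0$. Also $\psi_{-1/2}\in A_1$, because $q(-1/2)=-4/3$, and $\psi_2\in A_0$,
because $K(\psi_2)+V(\psi_2)=1/9+O(\delta)$. The path $\psi_s$ is thus admissible
in (\ref{es}), and
\begin{eqnarray}
E_s\leq e(s_0)\leq E+e'(0)s_0-\frac{s_0^2}{2}\leq E+\frac{G^2}{2}.
\label{key}
\end{eqnarray}
No error term remains in (\ref{key}). The approximations served only to
establish the shape of $e(s)$.

Let $E<E_s$, so that $G\neq0$. If $G>0$, then $s_0<0$ and the path descends from
$\psi$ to $A_0$, so $\psi\in{\cal W}$. If $G<0$, the path descends from $\psi$ to
$A_1$, so $\psi\in{\cal C}$, and (\ref{key}) gives
\begin{eqnarray}
G\leq-\sqrt{2(E_s-E)} .
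\label{gap}
\end{eqnarray}
For $1-\delta\leq K\leq1-\delta/2$ the first alternative always holds, since by
(\ref{model}) and (\ref{gn})
\[
G=2K-3W+O(\delta^2)\geq2K(1-\sqrt K)-C\delta^2>0 .
\]

These facts extend to all states, because ${\cal C}$ and ${\cal W}$ are open and
Schwartz states are dense. First, $K\leq1+\delta/2$ on ${\cal W}$, so solutions
starting there are global. Second, ${\cal C}$ does not meet the band
$1-\delta<K<1-\delta/2$. Each state of ${\cal C}$ is joined within ${\cal C}$ to
$A_1$, where $K\geq9/4$, so $K\geq1-\delta/2$ throughout ${\cal C}$. Third, if
$E<1/3$, the descending paths just constructed cannot cross $K=1$, by (\ref{f}).
In that case ${\cal C}$ is distinguished by $K>1$.

Now follow a Schwartz solution in ${\cal C}$, and put $\gamma=\min\{1,E_s-E\}$.
At each time one of (\ref{far}) and (\ref{gap}) applies, so
$G\leq-c\sqrt\gamma\,K$. Together with (\ref{J}) and $K\geq1/2$ this gives
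\[
\frac{dJ}{dt}\leq-c\sqrt\gamma\,(1+J^2)
\]
with a smaller $c$. Hence $T\leq C/\sqrt\gamma$. The bound passes to all states
of ${\cal C}$ by approximation, as before. In the original units it is
(\ref{life}).

It remains to find the stationary state when $U$ grows quadratically. Let
${\cal F}$ be the closed set where $|K-1|\leq\delta$ and $E\geq E_s$. Every path
from $A_0$ to $A_1$ meets ${\cal F}$. Otherwise it would contain an arc with
$E<E_s$ from $K=1-\delta$, which lies in ${\cal W}$, to $K=1+\delta$, which lies
in ${\cal C}$. We apply Ghoussoub's min-max theorem \cite{Gh} on the manifold of
states with given $N$. It says that if every admissible path meets a closed set
on which $E\geq E_s$, while $E<E_s$ on the end sets, then there is a Palais-Smale
sequence at the level $E_s$ whose distance to that set tends to zero.

Along this sequence $K$ is bounded, and hence so are $W$, $V$ and the $\Sigma$
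norm. Since $\Sigma$ embeds compactly in $L^2\cap L^4$, a subsequence converges in
$\Sigma$ to a stationary state $\phi$ with $E=E_s$ and $|K-1|\leq\delta$. By
elliptic regularity $\phi$ is a Schwartz function. Its current does not depend on
time, so $G=0$ and $s_0=0$. Therefore $\phi_s\in{\cal C}$ for small $s<0$, and
$\phi_s\in{\cal W}$ for small $s>0$. This completes the proof of (I).

We can now see how much a rotation of the cloud protects it in a {\it static}
trap with frequencies $\omega_\perp,\omega_\perp,\omega_z$. Let $E_{\rm lab}$ and
$L_z$ be the energy and angular momentum in the laboratory. By reflection we may
take $L_z\geq0$. In the frame turning about the $z$ axis with
$\Omega=\omega_\perp$, the solution obeys (\ref{gp}) with $U=\omega_z^2z^2/2$,
$\omega=\max\{\omega_\perp,\omega_z\}$ and $E=E_{\rm lab}-\omega_\perp|L_z|$. By
(II), for any $N$ the cloud collapses if
\begin{eqnarray}
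E_{\rm lab}<\omega_\perp|L_z|-C\omega^2N^3 .
\end{eqnarray}
For $\omega N^2\leq c$, statement (I) gives the condition
\begin{eqnarray}
E_{\rm lab}<\omega_\perp|L_z|+E_0(N),\qquad E_0=\inf_{\cal W}E .
\label{L}
\end{eqnarray}
With $\epsilon_0=\omega_\perp+\omega_z/2$, the bottom of the well satisfies
\[
N\epsilon_0-8\beta N^2\epsilon_0^{3/2}\leq E_0\leq N\epsilon_0 .
\]
The upper bound comes from the Gaussian ground state. For the lower one, note
that $K+V\geq N\epsilon_0$ always, and that $W\leq3K/4$ on ${\cal W}$. States of
${\cal W}$ with $E\leq N\epsilon_0$ thus have $K\leq4N\epsilon_0$, and (\ref{gn})
applies.

Neither term in (\ref{L}) can be increased. Take a state of ${\cal W}$ with $E$
close to $E_0$, and replace it by
$\psi({\bf x}-{\bf d})\exp[i({\bf\Omega}\times{\bf d})\cdot{\bf x}]$ with
${\bf d}$ perpendicular to the axis. This preserves $K$, $V$ and $W$, so the state
stays in ${\cal W}$ and never collapses. Meanwhile
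$L_z=\omega_\perp Nd^2+O(1+d)$ takes every sufficiently large value. The same
states have $E_{\rm lab}-\Omega L_z\to-\infty$ if $\Omega>\omega_\perp$. So no
energy criterion survives beyond the critical speed.

The constant $c$ in (I) is small, because of the exponential in (\ref{X}), and
the argument does not reach the critical number of atoms. We do not claim that the
power $N^3$ in (II) is optimal. The method also leaves out the 2D gas, where the
virial has no kinetic energy to spare for the force terms.

\end{document}
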